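# Arbitrary energy profiles in the vanishing viscosity limit & existence of admissible solutions of the passive scalar transport equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a passive scalar carried by a divergence-free vector field $u$, and ask how its energy can behave in the limit of zero viscosity. We prove that (a) every lower semicontinuous energy profile which is initially constant and never exceeds its initial value is attained, for all initial data at once and without passing to a subsequence, by a field on $\mathbb T^2$ that is Hölder continuous of every exponent below one, and that (b) every integrable divergence-free field nevertheless admits a Markov flow and entropy-admissible solutions. The first result strengthens the inadmissibility theorem of Huysmans and Titi. The second solves a problem they left open.

## 1. Introduction

### 1.1. Background

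Let $u$ be a divergence-free vector field on $\mathbb T^d\times[0,1]$, where $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. When $u$ is rough, the transport equation
$$\partial_t f+\nabla\cdot(uf)=0\tag{TE}$$
may have many weak solutions with the same initial datum [De]. A standard way to choose among them is to let $\nu\to0$ in
$$\partial_t f^\nu+\nabla\cdot(uf^\nu)-\nu\Delta f^\nu=0.\tag{$\nu$-ADE}$$
The energy of $f^\nu$ decreases in time, and one might hope that the limit inherits this property.

Huysmans and Titi [HT] showed that it need not. For a certain bounded, discontinuous field on $\mathbb T^2$, the family $f^\nu$ converges for every datum, and its limit mixes to a constant and later returns to the datum. Their example raises three questions. Can this happen for a continuous field? Does anything remain of the monotonicity of the energy? Does (TE) always have some other solution whose energy is monotone? The last is posed as an open problem in [HT, Section 1.3]. We answer all three.

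### 1.2. Main results

Write $\bar f_0$ for the spatial mean of $f_0$, and $\operatorname{law}(g)$ for the image of Lebesgue measure under $g$. The remaining terminology is defined in Section 2.

**Theorem 6.8 (Vanishing viscosity limit with prescribed energy).** *Let $e:[0,1]\to[0,1]$ be lower semicontinuous and equal to $1$ near $t=0$ and $t=1$. There is a divergence-free field*
$$u\in\bigcap_{\alpha<1}C^\infty\big([0,1];C^\alpha(\mathbb T^2;\mathbb R^2)\big)$$
*such that the following hold for every $f_0\in L^2(\mathbb T^2)$.*

1. *As $\nu\to0$, the whole family $f^\nu$ converges in $C^0_{\rm weak}L^2$ to a weak solution $f$ of (TE) with datum $f_0$. The convergence is strong in $L^2(\mathbb T^2)$, uniformly on compact subsets of $\{e=1\}$.*
2. *For every $t\in[0,1]$, $\operatorname{law}(f(t))=e(t)\operatorname{law}(f_0)+(1-e(t))\delta_{\bar f_0}$. In particular*
$$\|f(t)-\bar f_0\|_{L^2}^2=e(t)\,\|f_0-\bar f_0\|_{L^2}^2 .$$
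3. *$f(1)=f_0$, and $\nu\int_0^1\|\nabla f^\nu\|_{L^2}^2\,dt\to0$.*
4. *If $e(t)=e(1-t)$ for all $t$, then $u$ may be chosen so that also $f(t)=f(1-t)$.*

Take $e=0$ on $[0.42,0.58]$ and $e=1$ elsewhere. After rescaling time, this gives the inadmissibility theorem of [HT], with almost Lipschitz regularity in place of boundedness. One may equally make the scalar perfectly mixed exactly on a Cantor set of times of positive measure, or make its energy continuous and nowhere monotone on a subinterval.

The Hölder range is optimal, since solutions along a Lipschitz field conserve energy. Any vanishing viscosity limit is weakly continuous in time, so its energy is lower semicontinuous, and it is bounded by its initial value. The hypothesis near $t=1$ can always be met by lengthening the time interval. Thus, after an arbitrarily short initial time, these two elementary constraints are the only ones.

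**Theorem 7.4 (Existence of admissible solutions).** *Let $d\ge1$, and let $u\in L^1(\mathbb T^d\times[0,1];\mathbb R^d)$ be divergence-free. There is a Markov generalised flow $\mu$ along $u$. For every $f_0\in L^\infty(\mathbb T^d)$, the function*
$$f(x,t)=\mathbb E_\mu[f_0(X_0)\mid X_t=x]$$
*is an entropy-admissible weak solution of (TE) with datum $f_0$. For every convex $\eta$, the integral $\int\eta(f(x,t))\,dx$ is non-increasing on $[0,1]$.*

### 1.3. Previous work on vanishing viscosity

For fields in $L^1_tW^{1,1}_x$ or $L^1_tBV_x$, bounded solutions of (TE) are unique and conserve energy [DL, Am]. The vanishing viscosity limit remains unique if $BV$ regularity fails only at the initial time [MPS].

Apart from [HT], the work closest to Theorem 6.8 is that of Colombo, Crippa and Sorella [CCS]. For each fixed $\alpha<1$ they give a $C^\alpha$ field and one datum for which a subsequence of $f^\nu$ mixes and unmixes. Another subsequence dissipates, so the limit $\nu\to0$ does not exist there. To our knowledge, no continuous field was known for which the limit exists and is inadmissible, even for one datum.

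Anomalous dissipation is known for Hölder fields [DEIJ, CCS, AV, EL], can be total for all data [HR], and occurs for every concave non-Osgood modulus of continuity [LLT]. Energy lost in that way is never recovered. By part 3 of Theorem 6.8, none of the loss in our example is of that kind. We do not reach every non-Osgood modulus.

### 1.4. Previous work on admissible solutions

Markov selection goes back to Krylov [Kr]. The difficulty here is that the law of the particle is prescribed at every time, and that the Markov property is not stable under weak limits. Boubel and Juillet [BJ] constructed Markov representations of the continuity equation in one dimension. Pitcho obtained Markov measures under an equicontinuity hypothesis on disintegrations [P1]. He also proved existence and uniqueness of the Markov flow, and of solutions with monotone entropy, for fields that are locally $L^1_tBV_x$ outside a closed countable set of times [P2]. Theorem 7.4 needs no regularity at all. It makes no claim of uniqueness.

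### 1.5. Further comments

Several ideas come from [HT]: mixing by exchanges of binary digits, performing the exchanges in thin lanes that viscosity averages out, confining the badly controlled exchanges to a small region, and reversing time. Definition 6.2 is a variant of their mixing scheme. Averaging out the finer scales is also the mechanism in [CCS], and comparisons like Proposition 4.1 are standard [DEIJ].

Two further ingredients are needed. The first is a Hölder field that exchanges two squares *exactly* and fixes almost every other point. Stream functions whose orbits share one period appear in [De, YZ, EZ]. Exact permutations were realised by $BV$ fields in [BZ], and a Hölder flow that is exact outside a set of small measure appears in [Pa]. We equalise the periods inside the corners of a figure of eight.

The second is a quantitative choice of lanes. A Hölder bound leaves too few scales to give each exchange its own, as is done in [HT]. We let long runs of exchanges share a lane width, and we stagger these runs from one row of the torus to the next. For each $\nu$, only a small fraction of rows then contains lanes of critical width.

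The splicing operation used for Theorem 7.4 is classical [Kr, BJ, P1]. We combine it with Baire's theorem and a minimal set argument modelled on the Ellis–Numakura lemma [El].

### 1.6. Outline of paper

Sections 2 and 3 fix notation and recall standard results. Section 4 gives general viscous estimates, and Section 5 constructs exact permutations. Theorem 6.8 is proved in Section 6. Section 7 proves Theorem 7.4 and does not use Sections 3–6.

## 2. Notation and definitions

### 2.1. Notation

We write $\|\cdot\|$ for the spatial $L^2$ norm, $\nabla^\perp=(-\partial_2,\partial_1)$, and $\lambda(r)=\log(1/r)$. Convergence in $C^0_{\rm weak}L^2$ means that pairings with each fixed $L^2$ function converge uniformly in time. A *step function* is a function of finitely many binary digits of $x_1,x_2$. Step functions are dense in $L^2$. Positive constants $c,C$ may change from line to line.

**Definition 2.2 (Weak and admissible solutions).** A weak solution of (TE) with datum $f_0$ satisfies
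$$\iint f\,(\partial_t\zeta+u\cdot\nabla\zeta)\,dx\,dt+\int f_0\,\zeta(\cdot,0)\,dx=0$$
for all $\zeta\in C_c^\infty(\mathbb T^d\times[0,1))$. A bounded weak solution is *entropy-admissible* if the left side, with $\eta(f),\eta(f_0)$ in place of $f,f_0$, is non-negative for all convex $\eta:\mathbb R\to\mathbb R$ and all $\zeta\ge0$.

**Definition 2.3 (Generalised flows).** Let $X_t$ be the coordinate process on $C([0,1];\mathbb T^d)$, and let $\mathcal F_t=\sigma(X_s:s\le t)$. Let $\mathcal M$ be the set of probability measures under which every $X_t$ is uniformly distributed, with the topology of weak convergence. A *generalised flow along $u$* is a measure $\mu\in\mathcal M$ concentrated on absolutely continuous solutions of $\dot X_t=u(X_t,t)$. It is *Markov* if
$$\mathbb E_\mu[\varphi(X_b)\mid\mathcal F_t]=\mathbb E_\mu[\varphi(X_b)\mid X_t]$$
for all $t\le b$ and all continuous $\varphi$. Equivalently, for every $t$, past and future are conditionally independent given $X_t$.

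## 3. Necessary background

**Theorem 3.1 (Well-posedness; see [Ev, Chapter 7], [HT, Section 3]).** *Let $u$ be bounded and divergence-free, and let $\nu>0$. For $f_0\in L^2$, ($\nu$-ADE) has a unique solution in $C^0L^2\cap L^2H^1$, and*
$$\|f^\nu(t)\|^2+2\nu\int_0^t\|\nabla f^\nu\|^2\,ds=\|f_0\|^2 .$$
*The solution operators $S^\nu(t,s)$ are contractions of $L^2$. The adjoint $S^\nu(b,a)^*$ is the solution operator on $[a,b]$ along $-u(\cdot,a+b-t)$.*

**Theorem 3.2 (Area-preserving isotopy [Sm, Mo]).** *Every smooth, compactly supported, area-preserving diffeomorphism of $\mathbb R^2$ is the time-one map of a smooth, compactly supported, time-dependent, divergence-free field.*

Here Smale's theorem provides a compactly supported isotopy to the identity, and Moser's argument makes it area-preserving with the same endpoints.

## 4. Vanishing viscosity

In this section $u$ is bounded and divergence-free on $\mathbb T^2\times[0,1]$. Given a family $G(t)\in L^2$, its *error* on $[a,b]$ is
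$$\sup_{a\le t\le b}\|S^\nu(t,a)G(a)-G(t)\| .$$
Since $S^\nu$ is a contraction, the error on a union of consecutive intervals is at most the sum of the errors.

**Proposition 4.1 (Comparison).** *If $g$ is Lipschitz on $\mathbb T^2\times[a,b]$ and $\partial_tg+u\cdot\nabla g=\nabla\cdot A+r$ with $A,r$ bounded, then the error of $g$ is at most*
$$(2\nu)^{-1/2}\|\nu\nabla g-A\|_{L^2L^2}+\|r\|_{L^1L^2}.$$
*In particular, if $g$ is independent of time, its error is at most*
$$\big(\sqrt\nu+\|u\|_{L^1([a,b];L^\infty)}\big)\|\nabla g\|_\infty .\tag{4.1}$$
*If moreover $u=\nabla^\perp\psi$ on $\{g\ne0\}$, with $\psi$ bounded and Lipschitz in space, its error is at most*
$$\big(\sqrt\nu+\nu^{-1/2}\|\psi\|_\infty\big)\|\nabla g\|_\infty .\tag{4.2}$$

*Proof.* The difference $w=S^\nu(t,a)g(a)-g(t)$ vanishes at time $a$ and solves ($\nu$-ADE) with source $\nabla\cdot B-r$, where $B=\nu\nabla g-A$. Treat the two sources separately. For the first, use
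$$\tfrac12\tfrac d{dt}\|w\|^2+\nu\|\nabla w\|^2\le\|B\|\,\|\nabla w\|\le\nu\|\nabla w\|^2+\tfrac1{4\nu}\|B\|^2 .$$
For the second, use Duhamel's formula. Taking $r=u\cdot\nabla g$ gives (4.1). The identity $\nabla^\perp\psi\cdot\nabla g=-\nabla\cdot(\psi\nabla^\perp g)$ gives (4.2). ∎

**Proposition 4.2 (Reversal).** *If $\|S^\nu(b,0)f_0\|\to\|f_0\|$ as $\nu\to0$, then*
$$\sup_{0\le t\le b}\|S^\nu(b,t)^*S^\nu(b,0)f_0-S^\nu(t,0)f_0\|\to0 .$$

*Proof.* Both vectors have norm at most $\|f_0\|$, and their inner product is $\|S^\nu(b,0)f_0\|^2$. ∎

## 5. Exact permutations

Fix a smooth function $a:(0,1)\to(0,\infty)$ with
$$a(1-x)=a(x),\qquad a(x)=x\lambda(x)^2\ \text{ near }0,\qquad\int_0^1\frac{dx}{a(x)}=1 .$$
This is possible because $\int_0^x ds/a(s)=1/\lambda(x)$ for small $x$. The stream function $x_2a(x_1)$ moves points along the edge $[0,1]\times\{0\}$ at a speed independent of $x_2$. We first continue it around a corner so that no time is gained or lost there.

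**Proposition 5.1 (Corner).** *Let $\omega\in\{\pi/2,3\pi/2\}$. Use polar coordinates on the sector $0\le\theta\le\omega$, and put $\Theta=[\pi/16,\omega-\pi/16]$. There is a smooth function $H$, defined for small $r>0$, symmetric under $\theta\mapsto\omega-\theta$ and positive for $0<\theta<\omega$, such that:*

- *(a) $H=x_2a(x_1)$ for $\theta\le\pi/8$;*
- *(b) $|\nabla H|\le r\lambda(r)^C$ and $|\nabla^2H|\le\lambda(r)^C$;*
- *(c) for small $\ell>0$, the part of $\{H=\ell\}$ with $\theta\in\Theta$ is a graph over $\Theta$. The flow of $\nabla^\perp H$ traverses it in time $2\int_0^{x(\ell)}ds/a(s)$, where $x(\ell)$ is the first coordinate of its endpoint on $\theta=\pi/16$.*

*Proof.* Take a smooth $\chi_1:[0,\omega]\to[0,1]$, equal to $1$ on $[0,\pi/8]$ and supported in $[0,\pi/6]$. Let $\chi_2(\theta)=\chi_1(\omega-\theta)$. Let $H_0$ be the sum of $\chi_1(\theta)x_2a(x_1)$, its mirror image, and $(1-\chi_1-\chi_2)\,r\,a(r)$. On $\Theta$,
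$$H_0=r^2\big(c_2(\theta)\lambda(r)^2+c_1(\theta)\lambda(r)+c_0(\theta)\big),$$
with smooth coefficients and $c_2>0$.

Call a smooth function $A(s,\theta)$, defined for small $s>0$ and $\theta\in\Theta$, *tame* if for some $C$
$$|(s\partial_s)^i\partial_\theta^jA|\le s\lambda(s)^C\quad(i+j\le2),\qquad\partial_sA\ge\lambda(s)^{-C}.$$
Then $A$ and $s$ agree up to powers of $\lambda(s)$. Implicit differentiation shows that the inverse of $A$ in its first variable is also tame.

As a function of $p=r^2/2$, $H_0$ is tame. Its inverse $p=P_0(\ell,\theta)$ satisfies $0<\partial_\ell P_0\le C\lambda(\ell)^{-2}$. Define $x(\ell)$ by $\tan(\pi/16)\,x\,a(x)=\ell$, so that $\lambda(x(\ell))\sim\lambda(\ell)/2$. Then
$$D(\ell)=\frac2{\lambda(x(\ell))}-\int_\Theta\partial_\ell P_0(\ell,\theta)\,d\theta$$
is positive for small $\ell$, and $|D|+|\ell D'|\le\lambda(\ell)^C$. Choose a smooth symmetric $b\ge0$, supported in $(\pi/8,\omega-\pi/8)$, with integral one. The function
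$$P(\ell,\theta)=P_0(\ell,\theta)+b(\theta)\int_0^\ell D(s)\,ds$$
is tame. Let $H$ be its inverse on $\Theta$, and let $H=H_0$ elsewhere.

Property (a) is immediate. Property (b) follows from tameness on $\Theta$ and from (a) outside $\Theta$. The area element is $dp\,d\theta$, so the flow satisfies $\dot\theta=\partial_pH=1/\partial_\ell P$. The time in (c) is therefore $\int_\Theta\partial_\ell P\,d\theta=2/\lambda(x(\ell))$. ∎

**Proposition 5.2 (Exact swap).** *There are a finite set $Z\subset\mathbb R^2$ and a divergence-free field $v$, compactly supported in $\mathbb R^2\times(0,1)$, with the following properties. The field lies in $C^\infty_tC^\alpha_x$ for every $\alpha<1$, is smooth for $x\notin Z$, and satisfies*
$$|\nabla v(x,t)|\le C\log^C\big(2+1/\operatorname{dist}(x,Z)\big).\tag{5.1}$$
*It has an area-preserving flow $Y_t$, defined almost everywhere. The map $Y_1$ exchanges $[0,1]^2$ and $[1,2]\times[0,1]$ by translation, and fixes almost every other point.*

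*Proof.* Let $\Gamma$ be the boundary of $[0,1]^2\cup[-1,0]^2$, a figure of eight with eight edges. We define a function $\Psi$ near $\Gamma$. Near an open edge put $\Psi=y\,a(x)$, where $x$ is arclength along the edge and $y$ is the signed distance, positive inside the square. Near a vertex, $\Gamma$ divides the plane into sectors of angle $\pi/2$ or $3\pi/2$. Put $\Psi=H$ in the sectors inside the squares, and $\Psi=-H$ in the others.

These definitions agree on overlaps by Proposition 5.1(a). The function $\Psi$ is even under $z\mapsto-z$, is smooth away from the vertices, and vanishes only on $\Gamma$. Multiply it by a cutoff equal to one near $\Gamma$, and let $V=\nabla^\perp\Psi$. By Proposition 5.1(b), $V$ is continuous and satisfies (5.1), with $Z$ the set of vertices. Hence $V\in W^{1,p}$ for all finite $p$, and $V\in C^\alpha$ for all $\alpha<1$.

The level curves close to $\Gamma$ are closed orbits, which fill $U\setminus\Gamma$ for some neighbourhood $U$ of $\Gamma$. By Proposition 5.1(c) and symmetry, each of them passes from one corner bisector to the next in time $\int_0^1ds/a=1$. The orbits inside either square therefore have period $4$. Those outside surround both squares and have period $8$. The map $z\mapsto-z$ commutes with the flow and is a non-trivial involution of each outer orbit, so it acts there as the half-period map.

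Let $\Phi$ be the time-$4$ map of $V$. It is a smooth area-preserving diffeomorphism of $\mathbb R^2\setminus\Gamma$. On $U\setminus\Gamma$ it equals $\mathrm{id}$ inside the squares and $-\mathrm{id}$ outside. Let $\Pi$ equal $-\mathrm{id}$ on the two squares and $\mathrm{id}$ elsewhere. Then $\Pi\circ\Phi^{-1}$ equals $-\mathrm{id}$ on all of $U\setminus\Gamma$. It thus extends to a smooth, compactly supported, area-preserving diffeomorphism of the plane. Following the flow of $V$ by the flow given in Theorem 3.2 produces exactly $\Pi$.

By translating and rotating, we can exchange any two diagonally adjacent unit squares by the point reflection in their common vertex. Consider three squares $Q$, $Q'=Q+(1,1)$ and $Q''=Q+(2,0)$. Exchange $Q$ with $Q'$, then $Q'$ with $Q''$, then $Q$ with $Q'$. The result fixes $Q'$ pointwise and exchanges $Q$ with $Q''$ by translation, because two point reflections compose to a translation.

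Do this for the four unit squares of $[0,2]^2$, and rescale space by $1/2$. Finally, place the finitely many stages in consecutive subintervals of $(0,1)$, with smooth changes of time that vanish near the ends. ∎

Fix a power of two $R$ such that $B=(-R,R)^2$ contains the spatial support of $v$ and the unit neighbourhood of $Z$. The field $v$ has a stream function supported in $B$.

**Definition 5.3 (Rounds).** Let $w,h\le1/(2R)$ be powers of two, and let $L=\operatorname{diag}(w,h)$. The *cells* are the rectangles of the grid $w\mathbb Z\times h\mathbb Z$ in $\mathbb T^2$. A *horizontal swap* on $I=[t_0,t_0+\tau]$ is a field
$$\tau^{-1}L\,v\big(L^{-1}(x-x_0),(t-t_0)/\tau\big),$$
where $x_0$ is a grid point. Its *box* is $x_0+LB$. Vertical swaps use the reflection of $v$ in the diagonal. A *round* is a sum of swaps with the same $w,h,I$ and pairwise disjoint boxes.

By scaling, a round $u$ has a stream function $\psi$ supported in its boxes, and for $0\le\alpha<1$ and $n\ge0$,
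$$\|\psi\|_\infty\le C\tau^{-1}wh,\qquad\|\partial_t^nu\|_{L^\infty C^\alpha}\le C_{n,\alpha}\,\tau^{-1-n}\frac{\max(w,h)}{\min(w,h)^\alpha}.\tag{5.2}$$

**Proposition 5.4 (Permutations).** *Consider non-overlapping rectangular blocks of $n$ cells each, and a permutation of the cells of each block by translations. This map, extended by the identity, is produced by $Cn^2$ consecutive rounds whose boxes lie within $R$ cells of the blocks. If each block is a single row of cells, only horizontal swaps are needed.*

*Proof.* Order each block along a path of adjacent cells. Write its permutation as a product of at most $n^2$ transpositions of consecutive cells. Sort the $j$-th transpositions of all blocks by direction and by position modulo $2R$ cells in each coordinate. This gives at most $8R^2$ classes, and each class is a round. ∎

**Proposition 5.5 (A round with small viscosity).** *Consider a round on $I$ with flow $\Phi_t$, whose boxes lie in a strip $\Sigma=\mathbb T\times J$. Suppose that $u$ agrees with the round on $\Sigma\times I$. Let $0<\varepsilon<1/4$, and let $g$ be Lipschitz, vanish outside $\Sigma$, and satisfy*
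$$|g|+\varepsilon\big(w|\partial_1g|+h|\partial_2g|\big)\le M .$$
*Then the error of $g\circ\Phi_t^{-1}$ on $I$ is at most*
$$CM\Big(\sqrt\varepsilon+\frac{\sqrt\nu\,\exp(C\lambda(\varepsilon)^C)}{\min(w,h)}\Big).$$
*In particular, when $\Sigma=\mathbb T^2$ and the round is fixed, the error tends to zero with $\nu$ for every $g\in L^2$.*

*Proof.* Write $E$ for any quantity bounded by $C\exp(C\lambda(\varepsilon)^C)$. For the model field $v$, let $\rho(x)=\min_t\operatorname{dist}(Y_t(x),Z)$, with $\rho(x)=0$ if the trajectory reaches $Z$. Trajectories depend continuously on $x$ until they reach $Z$, so $\rho$ is continuous. By (5.1) and Grönwall's inequality, $|DY_t|$ and $|(DY_t)^{-1}|$ are at most $E$ where $\rho\ge\varepsilon/2$.

The field $v$ is bounded. A trajectory with $\rho<2\varepsilon$ is therefore within $C\varepsilon$ of $Z$ at some time in $\varepsilon\mathbb Z\cap[0,1]$. Since area is preserved,
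$$|\{\rho<2\varepsilon\}|\le C\varepsilon^{-1}\varepsilon^2=C\varepsilon .$$

The function $\chi=\min(1,\max(0,\rho/\varepsilon-1))$ is $E$-Lipschitz and equals one near $\partial B$. Transplant it to each box and extend it by one. Then $\|(1-\chi)g\|\le CM\sqrt\varepsilon$. The function $(\chi g)\circ\Phi_t^{-1}$ is Lipschitz, with spatial gradient at most $ME/\min(w,h)$. It vanishes outside $\Sigma$, so it solves (TE) along $u$. Proposition 4.1 gives the estimate.

For the last assertion, take $g$ Lipschitz, let $\nu\to0$ and then $\varepsilon\to0$, and use density. ∎

## 6. Inadmissibility

The construction has three phases. The first stores the datum in a sparse set of digits of $x_1$. The second moves these digits towards infinity and back, separately in each row. The third reverses the first.

### 6.1. Notation

Fix $e$ as in Theorem 6.8. If $e\equiv1$ we take $u=0$, so assume otherwise. Choose $t_*>0$ with $e=1$ on $[0,2t_*]\cup[1-2t_*,1]$. Write $y=x_2$, and set
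$$\Omega=\{(y,t):2\operatorname{dist}(y,\mathbb Z)<e(t)\}\ \cup\ \big(\mathbb T\times\operatorname{int}\{e=1\}\big).$$
This is an open subset of $\mathbb T\times[0,1]$, and its slice $\Omega_t$ has measure $e(t)$. Let $d(y,t)$ be the distance to the complement of $\Omega$, in the maximum norm. Then $d\ge t_*$ for $t\le t_*$ and for $t\ge1-t_*$.

Let $s_m$ be the power of two in $\big(\frac1{16m^2},\frac1{8m^2}\big]$. Fix $m_0\ge2$ so large that $2/m_0<t_*$ and $R2^{-m}\le s_m/4$ for all $m\ge m_0$.

**Definition 6.2 (Encoding).** Interleave the binary digits of the two coordinates: $z_{2j-1}$ is the $j$-th digit of $x_1$, and $z_{2j}$ is the $j$-th digit of $x_2$. Put $p_i=2^im_0$ and $n_i=2p_i-1$ for $i\ge1$. Viewing functions as functions of these digits, define
$$(Wf_0)(z_1,z_2,\dots)=f_0(z_{n_1},z_{n_2},\dots).$$
Then $Wf_0$ has the same law as $f_0$, and depends only on the digits of $x_1$ in the positions $p_1,p_2,\dots$.

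For each positive integer $j\notin\{n_i\}$ and each $k\ge j$, take a time interval $I_{j,k}$ of length $ck^{-3}$. Place these intervals in $[0,t_*]$ without overlap, ordered by increasing $j$ and, for equal $j$, by decreasing $k$. They fit if $c$ is small.

On $I_{j,k}$, let $u$ exchange the digits $z_k$ and $z_{k+1}$. By Proposition 5.4, a bounded number of rounds of equal duration suffices. We use square blocks of side $2^{1-\lceil k/2\rceil}$ and square cells of side $2^{-1-\lceil k/2\rceil}/R$. At all other times in $[0,t_*]$, let $u=0$.

**Proposition 6.3 (Encoding survives viscosity).** *For every $f_0\in L^2$, the family $f^\nu$ converges in $C^0([0,t_*];L^2)$. The limit has the law of $f_0$ at each time, and equals $Wf_0$ at time $t_*$.*

*Proof.* By contraction we may assume that $f_0$ depends only on $z_1,\dots,z_r$. For $K\ge n_r$, let $f_K$ be the transport of $f_0$ by the exchanges with $k\le K$ alone.

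For fixed $j$, the exchanges $k=K,K-1,\dots,j$ move the digits in positions $j,\dots,K$ one place to the right. By induction on $j$, for $i\le r$ the original $i$-th digit then occupies the $i$-th position other than the values of $j$ used so far. This position increases to $n_i$. Hence $f_K(t_*)=Wf_0$, and between exchanges $f_K$ depends only on $z_1,\dots,z_{n_r}$.

The error of $f_K$ on each retained round tends to zero with $\nu$, by Proposition 5.5. The remaining times form at most $K^2+1$ intervals. On each of them $f_K$ is constant in time, and (5.2) gives
$$\|u\|_{L^1L^\infty}\le C\sum_{k>K}k2^{-k/2}\le CK2^{-K/2}.$$
There $f_K$ lies within $C\sqrt\varepsilon$ in $L^2$ of a function with gradient at most $C/\varepsilon$, where $C$ depends on $f_0$ but not on $K$. Apply (4.1) with $\varepsilon=2^{-K/4}$ and add the errors:
$$\limsup_{\nu\to0}\ \sup_{t\le t_*}\|f^\nu(t)-f_K(t)\|\le CK^32^{-K/8}.$$
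Thus $f^\nu$ is Cauchy, and its limit is the uniform limit of the rearrangements $f_K$. ∎

**Definition 6.4 (Descent).** Initially, call the positions $p_1,p_2,\dots$ *occupied*. For $m=m_0,m_0+1,\dots$ in turn, define an involution $\pi_m$ of $\mathbb T$ as follows. If position $m$ is unoccupied, let $\pi_m=\mathrm{id}$. Otherwise $\pi_m$ exchanges digit $m$ with the digit in the first unoccupied position after $m$, and these two positions exchange their status.

Occupied positions only move to the right, so at most $r_m=\lfloor\log_2(2m)\rfloor$ of them ever lie in $[1,2m]$. Hence $\pi_m$ involves only the positions $m,\dots,m+r_m$. It permutes dyadic intervals of length
$$w_m=2^{-m-r_m}\in[2^{-m}/(2m),\,2^{-m}]$$
within blocks of length $2^{1-m}$, each containing at most $4m$ of them.

Given $f_0$, regard $F=Wf_0$ as a function of $x_1$, and set
$$F_{m_0}=F,\qquad F_{m+1}=F_m\circ\pi_m .$$
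Each $F_m$ has the law of $f_0$ and does not depend on the digits before position $m$. It therefore has period $2^{1-m}$, and
$$F_m\rightharpoonup\bar f_0\quad\text{in }L^2(\mathbb T).\tag{6.1}$$
If $f_0$ is a step function, then $F_{m_0},\dots,F_{m+1}$ are all constant on dyadic intervals of length $c\,w_m$, where $c=c(f_0)\le1$ is a power of two.

**Definition 6.5 (Gates).** For $m\ge m_0$, tile $\mathbb T\times[0,1]$ by closed dyadic squares of side $s_m$. Call a square *marked* if it meets $\{d\le1/m\}$. Each side $J\times\{t_0\}$ separating a marked square from an unmarked one defines a *gate of level $m$*. Number the intervals $J$ around the circle, and give the gate the time interval
$$I=t_0+[0,s_m/4]\quad(J\text{ even}),\qquad I=t_0+[s_m/2,3s_m/4]\quad(J\text{ odd}).$$
Let $J^+$ be the closed $s_m/4$-neighbourhood of $J$. We call $J^+\times I$ the *rectangle* of the gate.

On a separating side, $1/m<d\le1/m+s_m$. On the rectangle, therefore,
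$$d\in D_m:=[1/m-2s_m,\ 1/m+2s_m].$$
The intervals $D_m$ are pairwise disjoint, since $4s_m<1/(m(m+1))$. Rectangles of the same level are disjoint by the choice of $I$. So **all rectangles are pairwise disjoint**. They lie in $\Omega$, at times in $(t_*,1-t_*)$.

Let $y_J\in[0,1)$ be the left endpoint of $J$. The *rank* $q$ and the *lane width* $h$ of the gate are
$$q=y_J+\lceil\sqrt m-y_J\rceil\in[\sqrt m,\sqrt m+1),\qquad h=2^{-\lceil q^2\rceil}.$$
During $I$, the gate performs the map $(x_1,y)\mapsto(\pi_mx_1,y)$ on $\mathbb T\times J$. For this we apply Proposition 5.4 with cells $w_m\times h$ and blocks $2^{1-m}\times h$. It gives at most $Cm^2$ rounds of horizontal swaps, of equal duration $\tau\ge cm^{-4}$, with boxes in $\mathbb T\times J^+$.

On $[t_*,1-t_*]$, let $u$ be the sum of all the gates. On $[1-t_*,1]$, let $u(\cdot,t)=-u(\cdot,1-t)$.

There are at most $Cm^6$ rounds of level $m$. By (5.2), each has $C^n_tC^\alpha_x$ norm at most $C_{n,\alpha}m^{C_n}2^{-m+\alpha(\sqrt m+1)^2}$. For the exchanges of Definition 6.2, the corresponding bound is $C_{n,\alpha}k^{C_n}2^{-(1-\alpha)k/2}$. Both series converge, so
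$$u\in C^\infty([0,1];C^\alpha)\quad\text{for every }\alpha<1.\tag{6.2}$$

From now on we ignore the null set of dyadic rows $y$. A gate *acts on* the row $y$ if $y\in J$.

**Proposition 6.6 (Dynamics of a row).** *There is a function $N(y,t)\in\{m_0,m_0+1,\dots,\infty\}$ with these properties:*

- *$N=\infty$ exactly outside $\Omega$;*
- *$N=m_0$ at times $t_*$ and $1-t_*$;*
- *$N\in\{m,m+1\}$ on each rectangle of level $m$.*

*Suppose that a finite family of gates is retained, and that the retained gates acting on each row $y$ are exactly those of level less than some $M(y)\ge m_0$. Let $G$ be the transport of $F$ from time $t_*$ by the retained gates. Then*
$$G(x_1,y,t)=F_{\min(N(y,t),M(y))}(x_1),\tag{6.3}$$
*unless $y\in J^+$ and $t\in\operatorname{int}I$ for a retained gate.*

*Proof.* Let $a_m(y,t)\in\{0,1\}$ be the parity of the number of gates of level $m$ that act on $y$ and are completed by time $t$.

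Suppose $d(y,t)\notin D_m$. Then no separating side of level $m$ in this row has $t_0\in[t-s_m,t]$. The squares at time zero are unmarked, so $a_m(y,t)=1$ exactly when $(y,t)$ lies in a marked square. Consequently $a_m=1$ if $d<\min D_m$, and $a_m=0$ if $d>\max D_m$.

It follows that $a_m$ is non-increasing in $m$, and that $N=m_0+\sum_{m\ge m_0}a_m$ has the three listed properties. The quantity $\min(N,M)=m_0+\sum_{m_0\le m<M}a_m$ changes only when a retained gate acting on the row is completed. If that gate has level $m$, the change is between $m$ and $m+1$, and $\pi_m$ exchanges $F_m$ with $F_{m+1}$. A completed gate leaves every row outside $J$ unchanged. This proves (6.3). ∎

We now choose the retained gates according to the viscosity. For small $\nu$, write
$$\sqrt\nu=2^{-\kappa},\qquad\sigma=\sqrt\kappa,\qquad\gamma=\kappa^{-1/4}.$$
A gate of rank $q$ is *on* if $q\le\sigma-\gamma$, *off* if $q\ge\sigma+\gamma$, and *critical* otherwise. Then
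$$\text{on: }\ m\le q^2\le\kappa-\kappa^{1/4},\qquad\quad\text{off: }\ q^2\ge\kappa+\kappa^{1/4}.\tag{6.4}$$

For a fixed row $y$, consider the dyadic interval $J\ni y$ of length $s_m$ as $m$ increases. Its endpoint $y_J$ is non-decreasing, with increments at most $s_m<\sqrt{m+1}-\sqrt m$. Both terms in the formula for $q$ are therefore non-decreasing. So the on gates form a family as in Proposition 6.6, with
$$M(y)=M_\nu(y)\ge(\sigma-2)^2 .$$
Let $G^\nu$ be the transport of $F$ by the on gates.

**Proposition 6.7 (Truncation by viscosity).** *If $f_0$ is a step function, the error of $G^\nu$ on $[t_*,1-t_*]$ tends to zero as $\nu\to0$.*

*Proof.* Constants may depend on $f_0$, and $\kappa$ is large. Put $\varepsilon=\kappa^{-20}$. Partition $\mathbb T$ into dyadic intervals $K$ of length $s_{\lceil\kappa\rceil}/4$. There are at most $C\kappa^2$ of them, and for every on gate both $J$ and $J^+$ are unions of such intervals. Write $G^\nu=\sum_KG_K$, where $G_K$ is the transport of $1_K(y)F(x_1)$ by the on gates.

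*Critical rows.* Call $K$ *bad* if it meets the $2\gamma$-neighbourhood of $\sigma+\mathbb Z$, and *good* otherwise. The bad intervals have total length at most $5\gamma$. By contraction, the sum of the corresponding $G_K$ has error at most $C\sqrt\gamma$.

A critical gate has level $m\ge(\sigma-2)^2$, and $y_J$ lies within $\gamma$ of $\sigma+\mathbb Z$. Since $2s_m<\gamma$, its interval $J^+$ meets no good $K$.

Fix a good $K$. The on gates with $K\subset J^+$ have disjoint time intervals and comprise at most $C\kappa^7$ rounds. The other on gates do not affect $G_K$. Divide $[t_*,1-t_*]$ into these rounds and the *waiting intervals* between them. We show that each contributes an error of at most $C\sqrt\varepsilon$.

*A round.* Let its gate have level $m$, rank $q$ and lane width $h$. By Proposition 6.6, at the start of the gate $G_K=1_KF_n$ for some $n\le m+1$. The rounds permute cells horizontally. At the start of our round, $G_K$ therefore vanishes outside $\mathbb T\times K$, and is constant between the lines
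$$x_1\in cw_m\mathbb Z,\qquad y\in h\mathbb Z,\qquad y\in\partial K .$$
Cut it off linearly within distance $\varepsilon w_m$ of the vertical lines and $\varepsilon h$ of the horizontal ones. This changes it by at most $C\sqrt\varepsilon$ in $L^2$. The result satisfies the hypotheses of Proposition 5.5 with $M=C$ and $\Sigma=\mathbb T\times J^+$. By disjointness of the rectangles, $u$ agrees with the round there.

Since $\min(w_m,h)\ge2^{-q^2}/(2\kappa)$, (6.4) bounds the error by
$$C\sqrt\varepsilon+C\kappa\exp\big(C(\log\kappa)^C\big)\,2^{-\kappa^{1/4}}\le C\sqrt\varepsilon .$$

*A waiting interval.* Here $G_K=1_KF_n$ for a fixed $n$. Either $n=m_0$, or $n-1$ is the level of an on gate with $K\subset J$. In both cases $n\le\kappa-\kappa^{1/4}+1$. Cutting off near the jumps gives a function $g$ that vanishes outside $\mathbb T\times\operatorname{int}K$, with
$$\|g-G_K\|\le C\sqrt\varepsilon,\qquad\|\nabla g\|_\infty\le C/(\varepsilon w_n)\le C\kappa^{21}2^n .$$
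On $\{g\neq0\}$ we have $u=\nabla^\perp\psi$, where $\psi$ is the sum of the stream functions of the off gates whose enlarged intervals meet $K$. Consider one such gate, with interval $J'$, level $m'$ and rank $q'$. Its level satisfies $m'>(q'-1)^2\ge\kappa/2$. We claim that
$$n\le m'+1.\tag{6.5}$$

If not, there is an on gate with $K\subset J$, of level $m=n-1>m'$ and some rank $q$. Modulo one, both $q$ and $q'$ lie within $2s_{m'}$ of a common point of $K$. So $q'-q$ lies within $4s_{m'}$ of an integer. That integer is positive, because $q'-q\ge2\gamma>4s_{m'}$. Hence
$$\sqrt m\le q\le q'-1+4s_{m'}<\sqrt{m'}+4s_{m'} .$$
This gives $m<m'+1$, a contradiction.

By (5.2), the stream function of the off gate is bounded by $Cm'^42^{-m'-q'^2}$. The gates have disjoint supports in space-time, and $m'\le q'^2$. So (6.4) and (6.5) give
$$\|\psi\|_\infty\|\nabla g\|_\infty\le C\kappa^{21}\sup_{s\ge\kappa+\kappa^{1/4}}s^42^{-s}\le C\kappa^{25}2^{-\kappa-\kappa^{1/4}} .$$
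By (4.2), the error on the waiting interval is at most $C\sqrt\varepsilon+C\kappa^{25}2^{-\kappa^{1/4}}\le C\sqrt\varepsilon$.

Summing over the time intervals and over $K$, the total error is at most
$$C\sqrt\gamma+C\kappa^9\sqrt\varepsilon\le C\kappa^{-1/8}.\qquad∎$$

**Theorem 6.8 (Vanishing viscosity limit with prescribed energy).** *The field $u$ of Definitions 6.2 and 6.5 has the regularity and the properties 1–3 stated in Section 1.2. For symmetric $e$, a reflection of this field also has property 4.*

*Proof.* The regularity is (6.2). First let $f_0$ be a step function. Proposition 6.3 identifies the limit on $[0,t_*]$. Together with Proposition 6.7, it also shows that $f^\nu-G^\nu\to0$ in $L^2$, uniformly on $[t_*,1-t_*]$. Fix $t$ in this interval.

If $y\notin\Omega_t$, then (6.3) gives $G^\nu(\cdot,y,t)=F_{M_\nu(y)}$. Since $M_\nu\to\infty$ uniformly, (6.1) shows that $G^\nu(t)\rightharpoonup\bar f_0$ on $\mathbb T\times(\mathbb T\setminus\Omega_t)$.

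If $y\in\Omega_t$, then $G^\nu(\cdot,y,t)$ is independent of $\nu$ once $\nu$ is small enough. Outside the rectangles this follows from (6.3) and $N(y,t)<\infty$. Inside a rectangle $J^+\times I$ of level $m$, the gate is eventually on and $M_\nu>m+1$. Then (6.3) shows that $G^\nu$ on $\mathbb T\times J^+$ is independent of $\nu$ at the start of $I$, and hence throughout $I$. Thus $G^\nu(t)$ converges boundedly almost everywhere on $\mathbb T\times\Omega_t$.

At time $t$, the flow of the on gates has returned every row outside $\Omega_t$ to itself. It therefore preserves $\mathbb T\times\Omega_t$. As $F$ is independent of $y$, the restriction of $G^\nu(t)$ to this set has law $e(t)\operatorname{law}(f_0)$, and so does its limit. We conclude that $f^\nu(t)$ converges weakly to a function $f(t)$ with the law stated in part 2.

At time $1-t_*$, (6.3) gives $G^\nu=F$. So $f^\nu(1-t_*)$ and $f^\nu(t_*)$ both converge strongly to $Wf_0$, whose norm is $\|f_0\|$. Proposition 4.2 with $b=t_*$ now gives $f^\nu(1-t)-f^\nu(t)\to0$ in $L^2$, uniformly for $t\le t_*$. This identifies the limit on $[1-t_*,1]$, and shows that $f^\nu(1)\to f_0$ strongly.

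By contraction and density, these conclusions about the limit extend to all $f_0\in L^2$, since laws converge under $L^2$ convergence. The energy identity then gives part 3.

For smooth $\zeta$, the functions $t\mapsto\int f^\nu\zeta\,dx$ are Lipschitz uniformly in $\nu\le1$. The convergence therefore holds in $C^0_{\rm weak}L^2$, and $f$ is a weak solution of (TE). Now let $\nu_n\to0$ and $t_n\to t$ with $e(t)=1$. Both $f^{\nu_n}(t_n)$ and $f(t_n)$ converge weakly to $f(t)$, with norms at most $\|f_0\|=\|f(t)\|$. Both thus converge strongly, which completes part 1.

Finally suppose that $e$ is symmetric, and redefine $u(\cdot,t)=-u(\cdot,1-t)$ for $t\ge1/2$. Since $1/2\in s_m\mathbb Z$, each round vanishes near $t=1/2$, so (6.2) still holds. Part 3 for the original field gives $\|S^\nu(1/2,0)f_0\|\to\|f_0\|$. By Proposition 4.2 with $b=1/2$, the new solutions satisfy $f^\nu(1-t)-f^\nu(t)\to0$ in $L^2$, uniformly in $t$. Parts 1–4 follow. ∎

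## 7. Admissibility

We use the notation of Definition 2.3.

**Definition 7.1 (Splicing and approximate Markov measures).** For $\mu,\mu'\in\mathcal M$ and $r\in[0,1]$, the *splice* $\mu\otimes_r\mu'\in\mathcal M$ agrees with $\mu$ on $[0,r]$ and with $\mu'$ on $[r,1]$, the two parts being conditionally independent given $X_r$.

For a pair $(b,\varphi)\in[0,1]\times L^2(\mathbb T^d)$ and $t\le b$, set
$$A_t(\mu)=\mathbb E_\mu\big|\mathbb E_\mu[\varphi(X_b)\mid\mathcal F_t]\big|^2,\qquad B_t(\mu)=\mathbb E_\mu\big|\mathbb E_\mu[\varphi(X_b)\mid X_t]\big|^2 .$$
Then $B_t\le A_t\le\|\varphi\|^2=B_b$, and $A_t=B_t$ exactly when the two conditional expectations agree. Given a finite list $\mathcal L$ of pairs, we call $\mu$ *$(\mathcal L,\varepsilon)$-Markov* if
$$A_t(\mu)\le B_t(\mu)+\varepsilon\quad\text{for every pair in }\mathcal L\text{ and every }t\le b.\tag{7.1}$$

**Proposition 7.2 (Properties of splicing).** *Let $\mathcal K\subset\mathcal M$ be compact and closed under all splices.*

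- *(a) On $\mathcal K$, the splice $\mu\otimes_r\mu'$ is continuous in $\mu$ and in $\mu'$ separately.*
- *(b) $B_t(\mu)$ is lower semicontinuous in $(t,\mu)$. $A_t(\mu)$ is lower semicontinuous in $\mu$, and non-decreasing and left-continuous in $t$.*
- *(c) Given $\mathcal L,r,\mu'$, form $\mathcal L'$ by replacing each pair $(b,\varphi)$ with $b>r$ by $(r,\varphi')$, where $\varphi'(x)=\mathbb E_{\mu'}[\varphi(X_b)\mid X_r=x]$. If $\mu$ is $(\mathcal L',\varepsilon)$-Markov and $\mu'$ satisfies (7.1) for $t>r$, then $\mu\otimes_r\mu'$ is $(\mathcal L,\varepsilon)$-Markov.*

*Proof.* (a) Let $Y,Y'$ be bounded continuous functions of the path on $[0,r]$ and on $[r,1]$ respectively. Then
$$\mathbb E_{\mu\otimes_r\mu'}[YY']=\int_{\mathbb T^d}\mathbb E_\mu[Y\mid X_r=x]\;\mathbb E_{\mu'}[Y'\mid X_r=x]\,dx .$$
Each factor depends continuously on its measure in the weak topology of $L^2(\mathbb T^d)$, as one sees by testing against continuous functions. The products $YY'$ determine a measure, and $\mathcal K$ is compact. This proves (a).

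(b) The quantity $B_t(\mu)$ is the supremum of $\mathbb E_\mu[2\varphi(X_b)Y-Y^2]$ over $Y=\zeta(X_t)$ with $\zeta$ continuous. The quantity $A_t(\mu)$ is the same supremum over bounded continuous functions $Y$ of the path on $[0,t]$. For continuous $\varphi$, these expressions are continuous in $(t,\mu)$ and in $\mu$ respectively. The same holds for $\varphi\in L^2$ by uniform approximation, since $X_b$ has a fixed law. The assertions about $t$ follow from martingale convergence, because continuity of paths gives $\mathcal F_t=\sigma(\bigcup_{s<t}\mathcal F_s)$ for $t>0$.

(c) Pairs with $b\le r$ involve only $\mu$, so let $b>r$. Under the splice, $\mathbb E[\varphi(X_b)\mid\mathcal F_r]=\varphi'(X_r)$. For $t\le r$, the values $A_t,B_t$ are therefore those of $\mu$ for the pair $(r,\varphi')$. For $t>r$, the value $B_t$ is that of $\mu'$. Moreover,
$$\mathbb E[\varphi(X_b)\mid\mathcal F_t]=\mathbb E_{\mu'}[\varphi(X_b)\mid X_s,\ r\le s\le t],$$
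so $A_t$ is at most $A_t(\mu')$. ∎

**Proposition 7.3 (Markov selection).** *Every non-empty compact set $\mathcal K\subset\mathcal M$ that is closed under all splices contains a Markov measure.*

*Proof.* By Zorn's lemma we may assume that $\mathcal K$ is minimal among such sets. Let $\mathcal K(\mathcal L,\varepsilon)$ denote its $(\mathcal L,\varepsilon)$-Markov elements, where $\varepsilon>0$.

*These sets are non-empty.* We use induction on the integer part of $\varepsilon^{-1}\sum_{\mathcal L}\|\varphi\|^2$. Pick any $\mu'\in\mathcal K$. Consider the times $t$ at which
$$B_t(\mu')\le\|\varphi\|^2-\varepsilon$$
for some pair in $\mathcal L$ with $b\ge t$. If there are none, then $\mu'$ satisfies (7.1).

Otherwise, lower semicontinuity gives a last such time $r$, and $\mu'$ satisfies (7.1) for $t>r$. The pair responsible for $r$ has $b>r$ and $\|\varphi'\|^2=B_r(\mu')\le\|\varphi\|^2-\varepsilon$. Passing to $\mathcal L'$ increases no norm, so it lowers $\sum\|\varphi\|^2$ by at least $\varepsilon$. By induction there is $\mu\in\mathcal K(\mathcal L',\varepsilon)$. By Proposition 7.2(c), $\mu\otimes_r\mu'\in\mathcal K(\mathcal L,\varepsilon)$.

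*These sets are dense.* Let
$$\mathcal K'=\bigcap_{\mathcal L,\varepsilon}\overline{\mathcal K(\mathcal L,\varepsilon)} .$$
This set is compact, and it is non-empty by the finite intersection property. Take $\mu,\mu'\in\mathcal K'$, and fix $r,\mathcal L,\varepsilon$. Choose $\mu_n'\to\mu'$ with $\mu_n'\in\mathcal K(\mathcal L,\varepsilon)$, and let $\mathcal L_n'$ be the list formed from $\mathcal L,r,\mu_n'$. For each $n$, choose $\mu_{n,j}\to\mu$ as $j\to\infty$, with $\mu_{n,j}\in\mathcal K(\mathcal L_n',\varepsilon)$.

Then $\mu_{n,j}\otimes_r\mu_n'\in\mathcal K(\mathcal L,\varepsilon)$. Let $j\to\infty$ and then $n\to\infty$. By separate continuity, $\mu\otimes_r\mu'$ lies in the closure of $\mathcal K(\mathcal L,\varepsilon)$. So $\mathcal K'$ is closed under splices, and minimality gives $\mathcal K'=\mathcal K$.

*A generic element is Markov.* For rationals $a\le b$ in $[0,1]$ and $\varphi$ in a countable dense subset of $C(\mathbb T^d)$, the function
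$$\beta(\mu)=\min_{a\le t\le b}B_t(\mu)$$
is bounded and lower semicontinuous on the compact metrisable space $\mathcal K$. By Baire's theorem, these countably many functions have a common point of continuity $\mu$.

Fix $a,b,\varphi$. By density, there are $\mu_n\to\mu$ satisfying (7.1) for the pair $(b,\varphi)$ with $\varepsilon=1/n$. Monotonicity of $A_t$ gives $A_a(\mu_n)\le\beta(\mu_n)+1/n$. Hence, for every $t\in[a,b]$,
$$A_a(\mu)\le\liminf_nA_a(\mu_n)\le\lim_n\beta(\mu_n)=\beta(\mu)\le B_t(\mu).$$
Letting $a\uparrow t$ through the rationals gives $A_t(\mu)=B_t(\mu)$ for every $t\in(0,b]$. The case $t=0$ is trivial. Density of the functions $\varphi$ and continuity of paths extend the Markov identity to all $\varphi$ and all $b$. ∎

**Theorem 7.4 (Existence of admissible solutions).** *Every divergence-free $u\in L^1(\mathbb T^d\times[0,1];\mathbb R^d)$ has a Markov generalised flow $\mu$. For $f_0\in L^\infty$, the function $f(x,t)=\mathbb E_\mu[f_0(X_0)\mid X_t=x]$ is an entropy-admissible weak solution of (TE), and $\int\eta(f(x,t))\,dx$ is non-increasing for every convex $\eta$.*

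*Proof.* Let $\mathcal K$ be the set of generalised flows along $u$. It is closed under splices. We check that it is compact and non-empty by the argument behind the superposition principle [Am].

Choose an increasing, convex, superlinear $\Lambda$ with $\iint\Lambda(|u|)<\infty$. Every $\mu\in\mathcal K$ satisfies $\mathbb E_\mu\int_0^1\Lambda(|\dot X_t|)\,dt=\iint\Lambda(|u|)$, so $\mathcal K$ is tight. Lifting paths to $\mathbb R^d$, we see that $\mathcal K$ is the common zero set in $\mathcal M$ of the functionals
$$\mu\mapsto\mathbb E_\mu\min\Big(1,\ \Big|X_t-X_0-\int_0^tu(X_s,s)\,ds\Big|\Big),\qquad t\in[0,1].$$
Replacing $u$ by a continuous field $\tilde u$ changes each of them by at most $\|u-\tilde u\|_{L^1}$. They are therefore continuous on the closed set $\mathcal M$, and $\mathcal K$ is compact.

The flows of spatial mollifications $u_n$ of $u$ define elements of $\mathcal M$, which are tight by Jensen's inequality. On them the functionals are at most $\|u-u_n\|_{L^1}$. Any limit point therefore belongs to $\mathcal K$. Proposition 7.3 now gives a Markov measure $\mu\in\mathcal K$.

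The function $f$ is bounded and weakly continuous in time. Let $\mathcal G_t=\sigma(X_s:s\ge t)$. By the Markov property,
$$f(X_t,t)=\mathbb E_\mu[f_0(X_0)\mid\mathcal G_t],$$
which is a bounded reverse martingale. For convex $\eta$, put $Y_t=\eta(f(X_t,t))$. Jensen's inequality gives $Y_t\le\mathbb E_\mu[Y_s\mid\mathcal G_t]$ for $s\le t$. Taking expectations proves the monotonicity of $\int\eta(f)\,dx$.

Let $\zeta\ge0$ be a test function as in Definition 2.2, and put $\xi_t=\zeta(X_t,t)$. This process is non-negative and absolutely continuous, and $\xi_t$ is $\mathcal G_t$-measurable. Hence
$$\mathbb E_\mu[Y_t\xi_t]\le\mathbb E_\mu[Y_s\xi_t]=\mathbb E_\mu[Y_s\xi_s]+\mathbb E_\mu\Big[Y_s\int_s^t\dot\xi_r\,dr\Big].$$
Sum over a partition of $[0,1]$ and let its mesh tend to zero. The reverse martingale is continuous in $L^2(\mu)$ outside a countable set of times, $Y$ is bounded, and $\dot\xi$ is integrable. Since $\xi_1=0$, dominated convergence gives
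$$0\le\mathbb E_\mu[Y_0\xi_0]+\mathbb E_\mu\int_0^1Y_r\dot\xi_r\,dr=\int\eta(f_0)\zeta(\cdot,0)\,dx+\iint\eta(f)(\partial_t\zeta+u\cdot\nabla\zeta)\,dx\,dt .$$
This is the entropy inequality. The choices $\eta(s)=\pm s$ show that $f$ is a weak solution with datum $f_0$. ∎
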